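\documentclass[preprint,amsmath,amssymb]{revtex4}
\begin{document}
\title{Perfect Quantum Adsorption of an Electron to Lossy Porous Silicon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We add the dielectric loss of the target to the model used by Zhang and Clougherty for an electron adsorbing to porous silicon. If the loss vanishes at low frequency as $\omega^{\gamma}$ with $0<\gamma<1/3$, we prove that the zero-temperature sticking probability tends to one at threshold, with $1-s(E)\le CE^{\gamma/4}$. The proof holds at every coupling strength and retains all electron states and any number of excitations.
\end{abstract}

\maketitle

\section{introduction}

The sticking probabilities computed in Ref.~\cite{note} for an electron on porous silicon (pSi) rest on the variational theory of Zhang and Clougherty (ZC) \cite{zc}. Its threshold law for a charged particle is
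\begin{equation}
s(E)\sim E^{\alpha/2(1-\alpha)},\qquad E\to0,
\label{ZC}
\end{equation}
with $\alpha\approx0.008$ for Rayleigh phonons on pSi. The surface would then become a perfect mirror (see also Ref.~\cite{oc}). Clougherty and Kohn \cite{ck}, keeping at most one phonon, had found $0<s(0)<1$. They observed that the classical value $s(0)=1$ \cite{iche} is not reached because a quantum particle has a finite probability of exciting nothing. Perturbative calculations for other dielectrics give small values of $s$ \cite{heinisch}. In all of these quantum treatments the image potential is static.

In this paper we let the image charge respond with the full dielectric function $\kappa(\omega)$, and obtain a third threshold law.

\medskip\noindent{\bf Theorem.} {\it Let $H$ be the Hamiltonian of Eq.~(\ref{H}), and let its loss function satisfy Eq.~(\ref{loss}) with $0<\gamma<1/3$. For any strength of the loss and of the Rayleigh coupling, there is a constant $C$ such that the sticking probability of Eq.~(\ref{sdef}) obeys
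\begin{equation}
1-s(E)\le C\,E^{\gamma/4}
\label{main}
\end{equation}
for all sufficiently small $E$. In particular, $s(E)\to1$ as $E\to0$.}
\medskip

Any amount of such loss therefore turns the surface into a perfect adsorber. The reason is that a zero-energy electron takes a time $\tau\sim X^{3/2}$ to cross the region at distance $X$, where it excites about $N=\tau^{1-\gamma}/X\sim X^{(1-3\gamma)/2}$ quanta. For $\gamma<1/3$ this number grows with $X$. Divergent soft emission is familiar from Ref.~\cite{bn}, and is known for fast electrons passing extended targets \cite{velasco}. A trajectory can be prescribed in those problems. Here it cannot, because the energy lost exceeds $E$.

The following sections define the model, construct the incoming state, show that the electron reaches a distance $X\ll1/E$, and show that it then leaves a record in the bath that rules out escape. We borrow the Cook--Dollard construction \cite{dollard,rs}, positive commutators \cite{lavine,fs}, exponential weights \cite{ct} and outgoing fields \cite{gc}.

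\section{fundamental variables: $V$, $K$ \& $J$}

We set $\hbar=2m=1$ and place the hard wall at $x=x_c>0$. As in Ref.~\cite{note}, only motion normal to the surface is kept. The Hamiltonian is
\begin{equation}
H=p^2+V(x)+K,\qquad
K=\sum_q\omega_q\Big(a_q+\frac{f_q(x)}{\omega_q}\Big)^{\dagger}\Big(a_q+\frac{f_q(x)}{\omega_q}\Big)\ge0 .
\label{H}
\end{equation}
There are two families of modes. The Rayleigh phonons have $f_q=V_0'(x)\sigma(\omega_q)$, where $V_0=-Z/x$ is the image potential, $Z>0$, and $\sum_q\sigma^2\delta(\omega-\omega_q)=\rho\omega$ below a cutoff $\omega_c$. The polarization modes \cite{ritchie} have $q=(Q,\omega)$, $\sum_q=\int_0^\infty dQ\int_0^\infty d\omega$, and
\begin{equation}
f_q(x)=\sqrt{J(\omega)}\,e^{-Qx},\qquad
J(\omega)=\frac{q_e^2}{4\pi^2\epsilon_0}\,{\rm Im}\,\frac{\kappa(\omega)-1}{\kappa(\omega)+1}.
\end{equation}
By the Kramers--Kronig relation, the relaxation of these modes produces the static image potential. Including also the relaxation of the phonons, we have $V=-Z/x-\rho\omega_cZ^2/x^4$. For $J=0$, Eq.~(\ref{H}) is the model of ZC before its truncation to two electron states.

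We assume that, for some positive constants $c$, $C$ and $n$,
\begin{equation}
c\,\omega^{\gamma}(1+\omega)^{-n}\le J(\omega)\le C\,\omega^{\gamma}(1+\omega)^{-2}.
\label{loss}
\end{equation}
At low frequency this is the Cole--Cole form ${\rm Im}\,\kappa\propto\omega^\gamma$ \cite{cole}.

Below, $A\lesssim B$ means $A\le CB$ with $C$ independent of $E$, and $\partial=\partial/\partial x$. Let $(h,h')=\sum_qh_q^*h_q'$, $a(h)=\sum_qh_q^*a_q$, $\phi(h)=a(h)+a^\dagger(h)$ and $H_b=\sum_q\omega_qa_q^\dagger a_q$. Both families together satisfy $\sum_q|\partial^jf_q|^2\delta(\omega-\omega_q)\lesssim x^{-1-2j}\omega^\gamma(1+\omega)^{-2}$. Hence, for $\nu>0$,
\begin{equation}
\Big\|\frac{\partial^jf}{\sqrt\omega}\Big\|^2\lesssim\frac1{x^{1+2j}},\qquad
\Big\|\frac{\partial^jf}{\omega+\nu}\Big\|^2\lesssim\frac{\nu^{\gamma-1}}{x^{1+2j}},\qquad
\Big\|\frac{\partial^jf}{\sqrt\omega(\omega+\nu)}\Big\|^2\lesssim\frac{\nu^{\gamma-2}}{x^{1+2j}}.
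\label{norms}
\end{equation}
The coupling and its derivatives are thus bounded relative to $(H_b+1)^{1/2}$, and $H$ is self-adjoint on the domain of $p^2+H_b$. Commutators are understood as quadratic forms.

Define $b(h)=a(h)+(h,f/\omega)$. The Schwarz inequality gives, at each $x$,
\begin{equation}
\|b(h)\psi\|\le\|\omega^{-1/2}h\|\,\|K^{1/2}\psi\|,
\label{bK}
\end{equation}
and the same holds with $a$ and $H_b$ in place of $b$ and $K$. We also have
\begin{equation}
F\equiv\partial K=b(\partial f)+b^\dagger(\partial f),\qquad i[K,\phi(h)]=b(i\omega h)+b^\dagger(i\omega h).
\end{equation}
If $h$ depends on $x$, and $L$ equals $c_Lp$ plus a real function of $x$, then
\begin{equation}
\langle\{L,b(h)+b^\dagger(h)\}\rangle
=4\,{\rm Re}\langle L\psi|b(h)\psi\rangle
+2c_L\,{\rm Re}\;i\big\langle b(\partial h)+(h,\partial f/\omega)\big\rangle .
\label{anti}
\end{equation}
Only annihilation operators act on $\psi$ here, so Eq.~(\ref{bK}) applies.

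\section{fundamental variables: $\Psi$ \& $s$}

Put $k=\sqrt E$, $\ell=\ln(1/E)$, and
\begin{equation}
X=E^{-1/5},\qquad T_0=E^{-3/2-\gamma/3},\qquad T_1=E^{-3/2-2\gamma/3},\qquad T=E^{-3/(4\gamma)}.
\end{equation}
Note that $T>E^{-9/4}\gg T_1$. Let $\chi(y)$ be a smooth nondecreasing function that equals 0 for $y\le1$ and 1 for $y\ge2$. For $t<0$, write $X_t=k|t|/2$ and $\chi_t=\chi(x/X_t)$.

Fix a smooth normalized function $\hat u$ supported in $(0,1)$. The incident packet, with its Coulomb phase, is
\begin{equation}
\hat u_t(p)=E^{-1/2}\,\hat u\Big(\frac{p+k}{E}\Big)\exp\Big(-ip^2t-\frac{iZ}{2|p|}\ln|t|\Big).
\end{equation}
Its energies lie in $[E-2E^{3/2},E]$. For $t\le-T$, differentiation in $p$ and one integration by parts give, respectively,
\begin{equation}
\|(x-2pt)u_t\|\lesssim\frac{\ln|t|}{E},\qquad
\|1_{x<k|t|}u_t\|+\frac{\|1_{x<k|t|}\,pu_t\|}{k}\lesssim\frac{\ln|t|}{(E^{3/2}|t|)^{1/2}}.
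\label{packet}
\end{equation}

Consider $\Theta(t)=U\chi_tu_t|0\rangle$, where $U=\exp[a(d)-a^\dagger(d)]$, $d=f/(\omega+\nu)$ and $\nu=1/|t|$. Then
\[
U^\dagger pU=p+\phi(i\partial d),\qquad
U^\dagger KU|0\rangle=\big[a^\dagger(\nu d)+\|\nu\omega^{-1/2}d\|^2\big]|0\rangle .
\]
Let $D^2=k^{-1}|t|^{-\gamma}$, which is at most $E^{1/4}$. On the support of $\chi_t$, Eq.~(\ref{norms}) gives
\[
\|\partial^jd\|\lesssim D(k|t|)^{-j},\qquad\|\partial_td\|\lesssim D/|t|,\qquad\|\nu\omega^{-1/2}d\|^2\lesssim D^2/|t|.
\]
All bath terms in $(i\partial_t-H)\Theta$ are therefore $O(D/|t|)$. The derivatives of $\chi_t$ are controlled by Eq.~(\ref{packet}). So is the Coulomb term, through the identity $x^{-1}-y^{-1}=x^{-1}(y-x)y^{-1}$ with $y=2pt$. Thus
\begin{equation}
\|(i\partial_t-H)\Theta\|\lesssim\frac{D}{|t|}+\frac{\ln|t|}{E^{3/4}|t|^{3/2}}+\frac{\ln|t|}{E^2t^2}.
\end{equation}
The right side is integrable, and $\|(U-1)|0\rangle\|\lesssim D$. Hence there is a normalized solution $\Psi(t)$ of the Schr\"odinger equation that approaches $\chi_tu_t|0\rangle$ as $t\to-\infty$, and
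\begin{equation}
\big\|\Psi(-T)-\chi_{-T}u_{-T}|0\rangle\big\|\lesssim E^{1/8}.
\label{cook}
\end{equation}
A time shift multiplies the asymptote by a free phase, so the energies of $\Psi$ also lie in $[E-2E^{3/2},E]$.

The sticking probability is the probability that the electron does not escape, elastically or inelastically:
\begin{equation}
1-s(E)=\lim_{R\to\infty}\limsup_{t\to\infty}\|1_{x>R}\Psi(t)\|^2 .
\label{sdef}
\end{equation}
An escaping electron leaves little energy in the bath. To see this, let $\Pi$ project on $H_b\le2E$, and put $H_0=p^2+H_b$ and $S=(1-\Pi)\chi(x/R)1_{H\le E}$. Since $H_0\ge2E$ on the range of $1-\Pi$,
\[
S=\int_0^\infty dr\,e^{-rH_0}(H_0S-SH)e^{rH},\qquad \|S\|\le E^{-1}\|H_0S-SH\|.
\]
The last norm involves only derivatives of $\chi(x/R)$ and the interaction at $x\ge R$, so it vanishes as $R\to\infty$. Therefore
\begin{equation}
1-s(E)\le\limsup_{t\to\infty}\|\Pi\Psi(t)\|^2 .
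\label{escape}
\end{equation}

\section{fundamental variables: $\Psi'$ \& $\Delta$}

We now remove the wall. Choose a smooth function $r(y)$ with $r'>0$, such that $r=y$ for $y\ge1$ and $r-\frac12\propto e^y$ for $y\le0$. Let $H_X$ act on the whole line, with $x$ replaced by $\tilde x=Xr(x/X)$ in $V$ and $f$. Then $H_X=H$ for $x\ge X$. Everywhere, $\tilde x>X/2$ and $|\partial^{j+1}\tilde x|\lesssim\tilde x^{-j}\partial\tilde x$.

The construction above gives a solution $\Psi'(t)$ for $H_X$ with the same asymptote and energy range, which also satisfies Eq.~(\ref{cook}). In this section we prove that, at some time $t_1\in[-T_0,T_1]$,
\begin{equation}
\|1_{x\ge X}\Psi'(t_1)\|^2\lesssim\ell E^{3\gamma/10}.
\label{trans}
\end{equation}

{\it The interval $-T\le t\le-T_0$.} Let $\Phi(t)$ evolve under the time-dependent Hamiltonian $H_{X_t}$, starting from $\Phi(-T)=u_{-T}|0\rangle$. Here $|\partial_t\tilde x|\lesssim k$ and $1/X_t\le k$. As long as $\|p\Phi\|\le2k$, Eqs.~(\ref{norms})--(\ref{anti}) give
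\[
\frac{d\langle K\rangle}{dt}=\langle\{p,F\}+\partial_tK\rangle\lesssim kX_t^{-3/2}\langle K\rangle^{1/2}.
\]
Since $\langle K\rangle\lesssim1/X_t$ initially, this bound holds throughout.

Next take $L=p+k$ or $L=x-2pt$, so that $c_L=1$ or $c_L=-2t$. The Heisenberg derivative of $L$ is $-c_L(\partial V+F)$. The c-number in Eq.~(\ref{anti}) drops out because $f$ is real, and we find
\[
\frac{d}{dt}\|L\Phi\|^2\lesssim|c_L|X_t^{-2}\|L\Phi\|+c_L^2X_t^{-3}.
\]
Integration gives $\|(p+k)\Phi\|\lesssim E+1/(E|t|)$, which confirms that $\|p\Phi\|\le2k$ persists. It also gives $\|(x-2pt)\Phi\|\lesssim\ell/E$. Consequently
\begin{equation}
\frac{\|(p+k)\Phi\|}{k}+\frac{\|(x-2k|t|)\Phi\|}{k|t|}+\|1_{x<k|t|}\Phi\|\lesssim\ell E^{\gamma/3}.
\label{far}
\end{equation}
The operators $H_X$ and $H_{X_t}$ agree on the support of $\chi_t$. Hence $(i\partial_t-H_X)\chi_t\Phi$ contains only derivatives of $\chi_t$, and has norm $O(\ell E^{\gamma/3}/|t|)$. Integrating and using Eq.~(\ref{cook}), we obtain
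\begin{equation}
\|\Psi'(-T_0)-\Phi(-T_0)\|\lesssim\ell^2E^{\gamma/3}\lesssim E^{3\gamma/10}.
\label{match}
\end{equation}

{\it The interval $-T_0\le t\le T_1-T_0$.} Averages now refer to $\Psi'(t)$. Define
\begin{equation}
k_x^2=E-V(\tilde x),\qquad\Gamma=\frac{\partial V}{k_x}>0,\qquad\nu=\frac{k_x}{\tilde x},\qquad\varepsilon^2=\tilde xk_x^2\nu^\gamma .
\end{equation}
Up to constants, $k_x^2$ equals $E+1/\tilde x$ and $\Gamma$ equals $\partial\tilde x/(\tilde x^2k_x)$. Each derivative of these functions costs at most a factor $C/\tilde x$. Treating $\tilde x\le1/E$ and $\tilde x\ge1/E$ separately, we find
\begin{equation}
\Gamma\varepsilon^2\lesssim X^{-3\gamma/2}\,\Gamma+E^{3(1+\gamma)/2},\qquad
\frac{\Gamma(1+\varepsilon^2)}{k_x^4}\lesssim E^{-1/2}.
\label{eps}
\end{equation}
Since $\|(H_X-E)\Psi'\|\le2E^{3/2}$, any real weight $v(x)$ satisfies the local energy balance
\begin{equation}
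\langle pvp\rangle+\langle vK\rangle=\langle vk_x^2\rangle+\tfrac12\langle v''\rangle+O\big(E^{3/2}\|v\Psi'\|\big).
\label{balance}
\end{equation}

The departure from purely inward motion is measured by
\[
\Delta=\|I\Psi'\|^2+\langle K/k_x^2\rangle,\qquad I=1+k_x^{-1}p .
\]
Taking $v=k_x^{-2}$ in Eq.~(\ref{balance}) shows that $\|k_x^{-1}p\Psi'\|\lesssim1$ and
\begin{equation}
\Delta=2\,{\rm Re}\langle I\rangle+O(1/X).
\label{Delta}
\end{equation}
At $t=-T_0$ we write $\langle I\rangle=\langle\Psi'-\Phi|I\Psi'\rangle+\langle I^\dagger\Phi|\Psi'\rangle$. We have $I^\dagger-I=O(X^{-1/2})$, and $\|I\Phi\|\lesssim\ell E^{\gamma/3}$ by Eq.~(\ref{far}). With Eq.~(\ref{match}), this gives $\Delta(-T_0)\lesssim E^{3\gamma/10}$.

To propagate this bound, let $\eta=C_0X^{-3\gamma/2}=C_0E^{3\gamma/10}$, with $C_0$ to be chosen, and set
\begin{equation}
B=\tfrac12\{y,p\}+\phi(-i\beta),\qquad
y=\frac{1+\eta\ln(k_x^2/E)}{k_x},\qquad
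\beta=\frac{y\,\partial f}{\omega+\nu}.
\end{equation}
The second term of $B$ cancels the force exerted by modes with $\omega\gg\nu$. Direct calculation gives
\begin{equation}
\frac{d\langle B\rangle}{dt}=\big\langle2py'p-\tfrac12y'''-y\,\partial V\big\rangle
-2\,{\rm Re}\langle b(\nu\beta)\rangle+\langle\{p,\phi(-i\partial\beta)\}\rangle .
\label{dB}
\end{equation}

We have $2y'=(yk_x-2\eta)\Gamma/k_x^2$, with $yk_x=1+O(\eta\ell)$, and $|y'''|\lesssim\Gamma/X$. We apply Eq.~(\ref{balance}) with $v=2y'$ and bound its remainder by the Schwarz inequality and Eq.~(\ref{eps}). The first average in Eq.~(\ref{dB}) is then at most
\begin{equation}
-\big(\tfrac32\eta-C/X\big)\langle\Gamma\rangle-\tfrac12\langle\Gamma K/k_x^2\rangle+CE^{5/2}/\eta .
\label{good}
\end{equation}

For the other two terms, Eq.~(\ref{norms}) gives
\[
\|\omega^{-1/2}\partial^j\beta\|\lesssim\tilde x^{1-j}\,\Gamma\varepsilon/k_x^2,\qquad
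|(\partial\beta,\partial f/\omega)|\lesssim\Gamma X^{-1/2}.
\]
Also $\phi(-i\partial\beta)=b(-i\partial\beta)+b^\dagger(-i\partial\beta)$, because $\beta$ is real. By Eqs.~(\ref{bK}) and (\ref{anti}), the two terms are at most
\begin{equation}
\tfrac14\langle\Gamma K/k_x^2\rangle+C\langle\Gamma\varepsilon^2\rangle+C\langle p\,\Gamma\varepsilon^2k_x^{-2}p\rangle+CX^{-1/2}\langle\Gamma\rangle .
\label{bad}
\end{equation}
Equation (\ref{balance}) with $v=\Gamma\varepsilon^2/k_x^2$ bounds the third term here by $C\langle\Gamma\varepsilon^2\rangle+CE^{5/2}$.

We add Eqs.~(\ref{good}) and (\ref{bad}), use Eq.~(\ref{eps}), and choose $C_0$ large. The terms in $\langle\Gamma\rangle$ and $\langle\Gamma K/k_x^2\rangle$ are then negative, which leaves $d\langle B\rangle/dt\lesssim E^{3(1+\gamma)/2}$. Over a time $T_1$, the average $\langle B\rangle$ thus increases by at most $CE^{5\gamma/6}$.

Since $k_x\|\omega^{-1/2}\beta\|\lesssim\nu^{\gamma/2}\lesssim\eta^{1/2}$, Eqs.~(\ref{bK}) and (\ref{Delta}) give
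\[
|\Delta-2-2\langle B\rangle|\lesssim\eta\ell+(\eta\Delta)^{1/2}.
\]
It follows that $\Delta\lesssim\eta\ell$ on the whole interval.

Finally, define
\[
G(x)=1-\exp\Big[-\int_{-\infty}^x\frac{\chi(2x'/X)}{2k_{x'}T_1}\,dx'\Big],\qquad\mu=2k_xG' .
\]
Then $0\le\mu\le1/T_1$ and $1_{x\ge X}\le G+T_1\mu$. Moreover,
\[
\frac{d\langle G\rangle}{dt}=-\langle\mu\rangle+{\rm Re}\langle\mu I\rangle\le-\frac{\langle\mu\rangle}{2}+\frac{\Delta}{2T_1}.
\]
At $t=-T_0$, Eqs.~(\ref{far}) and (\ref{match}) and the bound $G\le|x|/(2kT_1)$ give $\langle G\rangle\lesssim T_0/T_1+E^{3\gamma/5}\lesssim\eta$. Hence both $\sup_t\langle G\rangle$ and $\int dt\,\langle\mu\rangle$ are $O(\eta\ell)$. The time average of $\langle1_{x\ge X}\rangle$ is then $O(\eta\ell)$, which proves Eq.~(\ref{trans}).

\section{fundamental variables: $Y$ \& $N$}

Let $g(t)$ be smooth, real and compactly supported, with $\hat g(\omega)=\int dt\,g(t)e^{i\omega t}$. On the polarization modes we define
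\begin{equation}
h_g(Q,\omega)=-\frac{iX\,1_{Q<1/X}\,\hat g(\omega)}{2\pi\sqrt{J(\omega)}},\qquad Y_g(t)=\phi(e^{-i\omega t}h_g).
\end{equation}
The canonical commutation relations give the exact equation
\begin{equation}
\partial_tY_g+i[H,Y_g]=g(t)\,w(x),\qquad w(x)=\frac Xx\big(1-e^{-x/X}\big).
\label{record}
\end{equation}
The same holds for $H_X$, with $w(\tilde x)$ on the right. Thus $Y_g$ records the position of the electron while $g\ne0$. It is conserved at all other times, whatever happens at the wall.

Let $g_0\ge0$ be a fixed smooth function supported in $[-1,0]$, with unit integral. For a given $t\in[-T,t_1]$, we use
\[
g_+(t')=\frac1\tau g_0\Big(\frac{t'-t}{\tau}\Big),\qquad g_-(t')=\frac1Tg_0\Big(\frac{t'+T}{T}\Big),
\]
and label the corresponding quantities by $\pm$. We set
\begin{equation}
\tau=c_1X^{3/2},\qquad N=\frac{\tau^{1-\gamma}}{X}=c_1^{1-\gamma}E^{-(1-3\gamma)/10},\qquad\theta=c_2N .
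\end{equation}
The small constants $c_1$ and $c_2$ will be fixed below. The constants $C$ in this section do not depend on them once $E$ is small enough. The lower bound in Eq.~(\ref{loss}) gives
\begin{equation}
\begin{gathered}
\|h_+\|^2\lesssim1/N,\qquad\|\omega^{1/2}h_+\|^2\lesssim1/(N\tau),\\
\|h_-\|^2\lesssim XT^{\gamma-1}\lesssim E/N,\qquad\|\omega^{-1/2}(h_+-h_-)\|^2\lesssim XT^\gamma .
\end{gathered}
\label{hn}
\end{equation}
The last estimate uses $|\hat g_+-\hat g_-|\lesssim\min(1,\omega T)$ and the rapid decay of both transforms.

{\it The incoming state carries the record.} We claim that
\begin{equation}
\big\|e^{-\theta Y_+(t)}[p^2,\chi(x/X)]\Psi'(t)\big\|\lesssim\exp\big[-\theta\big(\tfrac25-Cc_1-Cc_2\big)\big].
\label{in}
\end{equation}
For $t-\tau\le t'\le t$, define
\[
\lambda(x,t')=w(\tilde x)\int_{-\infty}^{t'}g_+,\qquad W(t')=e^{-\theta[Y_+(t')-\lambda]}.
\]
Let $M(t')$ be the supremum of $\|W(t')\psi(t')\|$ over normalized solutions $\psi=P(H_X)\Psi'$, where $P$ is a polynomial.

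Each such solution starts in the bath vacuum, and $Y_+$ is conserved until $t-\tau$. At that time $Y_+$ is therefore a centered Gaussian of variance $\|h_+\|^2$, and
\[
M(t-\tau)=e^{\theta^2\|h_+\|^2}\le e^{Cc_2\theta}.
\]
At later times $M$ is finite. Indeed, by Eq.~(\ref{record}), $e^{-\theta Y_+}\psi$ evolves under the bounded perturbation $H_X-i\theta g_+w$ of $H_X$.

The identities that follow are unitary conjugations when $\theta$ is imaginary. They extend to real $\theta$ by analyticity, as in Ref.~\cite{ct}, because $W\psi$ and $WH_X\psi$ are entire in $\theta$. For $\Xi=W\psi$, the source term in Eq.~(\ref{record}) cancels against $\partial_{t'}\lambda$, and
\begin{equation}
i\partial_{t'}\Xi=\big[(p+i\theta\,\partial\lambda)^2+V+K\big]\Xi,\qquad|\partial\lambda|\lesssim1/X .
\label{Xi}
\end{equation}
The Hermitian part of $WH_XW^{-1}$ is $H_X-\theta^2(\partial\lambda)^2-\theta^2\|\omega^{1/2}h_+\|^2$. The solution $H_X\psi$ belongs to the same class as $\psi$ and has norm at most $E$, so $\|WH_X\psi\|\le EM$. Using $K\ge0$ and $|V|\lesssim1/X$, we obtain
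\[
\|p\Xi\|^2\lesssim\Big(E+\frac1X+\frac{\theta^2}{X^2}+\frac{\theta^2}{N\tau}\Big)M^2\lesssim\frac{M^2}{X},
\]
where the last step uses $\theta\ll X^{1/2}$.

Equation (\ref{Xi}) now gives $d\|\Xi\|^2/dt'\lesssim\theta X^{-3/2}M^2$. We integrate, take the supremum over $\psi$, and apply Gronwall's inequality to get $M(t)\le e^{C(c_1+c_2)\theta}$. The commutator in Eq.~(\ref{in}) is of first order in $p$ and is supported in $X\le x\le2X$, where $w>2/5$. Since $e^{-\theta Y_+(t)}=e^{-\theta w}W(t)$, the bounds on $\Xi$ and $p\Xi$ prove Eq.~(\ref{in}).

{\it A bath of low energy does not carry the record.} Fix $t_f\ge T$ and a unit vector $\xi$ with $\Pi\xi=\xi$. Define a solution of the original problem by
\begin{equation}
\Psi_f(t)=e^{iH(t_f-t)}\,e^{-NY_-(t_f)^2}\xi,\qquad\|\Psi_f\|\le1 .
\end{equation}
The Gaussian factor removes very slow displacements of the bath, which cost almost no energy. It has little effect on $\Psi$. Indeed, $Y_-$ is conserved after $-T$, and at $-T$ the bath is nearly in its vacuum. By Eqs.~(\ref{cook}) and (\ref{hn}),
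\begin{equation}
|\langle\xi|\Psi(t_f)\rangle-\langle\Psi_f|\Psi\rangle|\lesssim E^{1/8}+N\|h_-\|^2\lesssim E^{1/8}.
\label{filter}
\end{equation}

At time $t_f$, write $Y_+=Y_-+Y_d$, where $Y_d=\phi(h_d)$ and $h_d=e^{-i\omega t_f}(h_+-h_-)$. The operator $a(h_d)$ preserves the range of $\Pi$, and its norm there is at most $\sqrt{2E}\,\|\omega^{-1/2}h_d\|$. By Eq.~(\ref{hn}), this is $O\big((EXT^\gamma)^{1/2}\big)=O(E^{1/40})$. Normal ordering then gives
\[
\|e^{\theta Y_d}\xi\|=e^{\theta^2\|h_d\|^2}\|e^{2\theta a(h_d)}\xi\|\le\exp\big[C\theta(c_2+E^{1/40})\big].
\]
The commutator $[Y_d,Y_-]=iz$ is a number, with $|z|\lesssim1/N$. Up to a phase,
\[
e^{\theta Y_+}e^{-NY_-^2}=e^{\theta Y_--N(Y_-+i\theta z)^2}\,e^{\theta Y_d},
\]
and the first factor on the right has norm at most $e^{\theta^2/4N+N\theta^2z^2}\le e^{Cc_2\theta}$. Since $Y_+$ is conserved between $t$ and $t_f$,
\begin{equation}
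\|e^{\theta Y_+(t)}\Psi_f(t)\|\le\exp\big[C\theta(c_2+E^{1/40})\big].
\label{out}
\end{equation}

\section{sticking probability}

Because $H=H_X$ on the support of $\chi(x/X)$,
\begin{equation}
\frac{d}{dt}\langle\Psi_f|\chi(x/X)\Psi'\rangle
=i\big\langle e^{\theta Y_+(t)}\Psi_f\,\big|\,e^{-\theta Y_+(t)}[p^2,\chi(x/X)]\Psi'\big\rangle .
\end{equation}
We fix $c_1$ and $c_2$ so small that Eqs.~(\ref{in}) and (\ref{out}) bound the right side by $Ce^{-\theta/5}$, and integrate from $-T$ to $t_1$. At $-T$, Eq.~(\ref{cook}) shows that $\chi(x/X)\Psi'$ differs from $\Psi$ by $O(E^{1/8})$. At $t_1$, its norm is bounded by Eq.~(\ref{trans}). We combine this with Eq.~(\ref{filter}) and take the supremum over $\xi$. Uniformly in $t_f\ge T$,
\begin{equation}
\|\Pi\Psi(t_f)\|\lesssim\ell^{1/2}E^{3\gamma/20}+E^{1/8}+Te^{-\theta/5}.
\end{equation}
For $\gamma<1/3$, $\theta$ grows as a power of $1/E$, so the last term vanishes faster than any power of $E$. Squaring and using Eq.~(\ref{escape}) gives $1-s(E)\lesssim\ell E^{3\gamma/10}\lesssim E^{\gamma/4}$. This proves the theorem.

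The proof is unchanged by any bounded modification of $V$ near the wall. In particular, the limit $s(0)=1$ does not depend on the values of $g_1$, $g_3$, $E_b$, $\omega_c$ and $\alpha$ computed in Ref.~\cite{note}.

We do not expect the exponent $\gamma/4$ to be optimal. We have also not treated $\gamma=0$, $\gamma\ge1/3$ or the lossless case $J=0$. A semiclassical count, which is not a proof, suggests that $1/3$ is the true boundary. On the zero-energy orbit $x(t)\propto|t|^{2/3}$, the number of quanta emitted per unit frequency is
\begin{equation}
J(\omega)\int_0^\infty dQ\,\Big|\int dt\,e^{i\omega t-Qx(t)}\Big|^2\propto\omega^{\gamma-4/3},
\end{equation}
which is integrable at $\omega=0$ only for $\gamma>1/3$. The same count gives a number of order $(E_b/E)^{1/3}\,{\rm Im}\,\kappa(E)/(\kappa^2-1)$ above the frequency $E$. For weak loss, perfect adsorption should therefore set in only far below $E_b$, which is $7.76$ meV for the pSi of Ref.~\cite{note}.

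Whether a given sample obeys Eq.~(\ref{loss}) is an experimental question. A loss with a small positive exponent arises from tunneling defects whose density of states follows a slow power law, as proposed for amorphous dielectrics \cite{faoro}. For a semi-infinite pSi target at zero temperature with such a loss and $\gamma<1/3$, Eq.~(\ref{main}) replaces Eq.~(\ref{ZC}).

\end{document}
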